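# Stabiliser programs are exponentially weaker than their causal semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stabiliser programs with affine classical control compute exactly the causal morphisms of the stabiliser theory. With arbitrary classical control, the corresponding semantic domain consists of the causal *sums* of stabiliser maps, known as completely stabiliser-preserving (CSP) channels. Heimendahl, Heinrich and Gross showed that this domain contains channels which are not programs, and asked whether the difference affects the rate of magic state distillation. We prove that it does, by an exponential factor. In every prime dimension $p$, including qubits, we construct an explicit state on $O(m)$ qupits from which a CSP channel extracts $m$ perfect magic states. Stabiliser programs extract only $O(p^{-m})$ magic states per copy, however many copies they process jointly, and even with catalysts. The proof rests on an XOR lemma for adaptive Pauli measurements.

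## 1 Introduction

Many fault-tolerant architectures run Clifford gates and Pauli measurements under classical control, and obtain all other operations by distilling magic states [1]. To reason about such machines, one wants a description of what stabiliser programs can do which does not mention their control flow.

Booth and Comfort [2] give such a description in odd prime dimension, when the classical control is affine and acts through Pauli gates. A stabiliser map is then programmable precisely when it is *causal*, that is, trace-preserving, or equivalently when its affine relation is total. Fault-tolerant protocols also need nonlinear decoders and classically controlled Clifford gates. Each branch of such a program is still a stabiliser map, so the natural extension of the semantics consists of the causal sums of stabiliser maps. These are the CSP channels of Seddon and Campbell [3], a standard axiomatic model of the free operations in the resource theory of magic.

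This model is known not to be exact. Heimendahl, Heinrich and Gross [4] found CSP channels which are not programs, and left open whether the two classes have different distillation rates. Kwon [5] exhibited orthogonal stabiliser states which no program distinguishes perfectly, including a three-qubit encoding of a bit that programs guess with probability at most $3/4$. He also considered guessing the parity of several such bits. Vaglini, Daher Ahmed and Kunjwal [6] characterised the stabiliser bases which programs can distinguish perfectly. To our knowledge, no gap of any size in asymptotic distillation rates was known.

There are two obstacles to proving one. First, a program can process many copies jointly, and can spend magic that it has already distilled on operations that it could not otherwise perform. Secondly, the usual upper bounds on distillation, such as those from mana, relative entropy of magic, robustness and thauma [7–9], apply equally to CSP channels.

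In this article, we construct a state $\rho$ on $257m+201$ qupits whose distillation rates satisfy

$$R_{\mathrm{CSP}}(\rho)\ge m\qquad\text{and}\qquad R_{\mathrm{prog}}(\rho)\le C\,p^{-m},$$

where $C$ depends only on $p$ and the target magic state. The state $\rho$ holds $m$ magic states in one of many mutually orthogonal stabiliser codes. A CSP channel identifies the code in a single step. A program must measure one Pauli operator at a time, and almost always destroys the data before it finds the code.

The proof draws on several earlier ideas. Hiding a phase in a superposition of unknown basis strings appears in the hidden matching problem [10] and in [5]. Examining a protocol part of the way through a measurement goes back to Bennett et al. [11]. Our closed sets of registers adapt the closure of a system of linear forms [12] and the density restoration used in lifting theorems [13]. We use Gowers norms as in the XOR lemmas of Viola and Wigderson [14]. Christandl and Ferrara [15] bounded entanglement distillation by the power of restricted measurements.

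**Outline.** Section 2 defines programs and their causal semantics. Section 3 constructs the codes. Section 4 shows that the encoded data is hidden from adaptive measurements on any number of copies. Section 5 applies this to distillation.

**Contributions.**

- Theorem 10: an XOR lemma for adaptive Pauli measurements, with no loss in the number of copies;
- Corollary 15: data hiding in mixtures of stabiliser states, with exponentially small leakage to programs;
- Theorem 17: an exponential gap between the distillation rates of CSP channels and programs, answering the question of [4];
- Corollaries 18 and 19: catalysts do not close the gap, and a CSP channel can require linearly many non-stabiliser ancillae per use.

## 2 Preliminaries: programs and causal sums

Throughout, $p$ is any prime, $\chi(a)=e^{2\pi i a/p}$, and a *qupit* is a system of dimension $p$. The symbol $\mathbb E_{x\in X}$ denotes a uniform average. After choosing a basis, we regard an $\mathbb F_p$-vector space $Y$ as a register of $\dim Y$ qupits, with computational basis $\{|y\rangle : y\in Y\}$.

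### 2.1 Programs and their semantics

**Definition 1.** A **stabiliser program** is a finite branching procedure whose steps are:

- initialising a qupit to $|0\rangle$;
- applying a Clifford unitary;
- measuring a qupit in the computational basis;
- discarding a qupit;
- tossing a classical coin of any bias.

Each step may depend arbitrarily on the earlier outcomes. The **transcript** of a run is the list of all its outcomes.

These are the stabiliser operations of [4], and they include both languages of [2]. We place no limit on time, ancillae or classical computation. Programs with almost surely terminating loops are limits of their truncations, so our distillation bounds also hold for them.

**Definition 2.** A **pure stabiliser map** is a linear map built from stabiliser states and Clifford unitaries by composition, tensor product and adjoint. A **CSP channel** is a quantum channel with a Kraus representation by scalar multiples of pure stabiliser maps.

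Equivalently, its Choi state is a mixture of stabiliser states, which is the characterisation in [3]. Every program denotes a CSP channel.

### 2.2 Pauli trees

A *stabiliser projector* is the projector onto the codespace of a stabiliser code. We include the identity.

**Definition 3.** A **Pauli tree** is a finite rooted tree of stabiliser projectors whose root is the identity and whose leaves have rank one. The children of a node $\Pi$ are the $p$ projectors obtained by measuring, within its codespace, a Pauli operator that commutes with its stabiliser group and is not proportional to an element of that group.

The children of $\Pi$ sum to $\Pi$. The next lemma is a form of the standard normal form for programs [4, 5].

**Lemma 4.** *The transcript of a program can be produced by tossing coins, appending qupits in the state $|0\rangle$, measuring the leaves of a Pauli tree chosen by the coins, and applying a function to the coins and the leaf.*

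*Proof.* Toss all coins and allocate all qupits at the start, and omit the discards. Replace each measurement by a controlled-$X$ gate onto a fresh pointer qupit, which is measured and never touched again.

The pointer projections commute with all later gates. The Kraus operator after $j$ measurements is therefore $RU$, where $R$ projects the first $j$ pointers onto their outcomes and $U$ is a Clifford unitary determined by the first $j-1$ outcomes. The effects $U^\dagger RU$ split as in Definition 3. Extend this tree arbitrarily until its leaves have rank one. ∎

A **quadratic phase** on $Y$ is a function $\chi(\theta(y))$, where $\theta$ is a polynomial of degree at most two. When $p=2$, we also allow factors $i^{cy_j}$, with $c\in\mathbb Z$ and the coordinate $y_j$ read in $\{0,1\}$.

**Lemma 5.** *Let $\Pi$ be a stabiliser projector on $Y$.*

1. *The function $y\mapsto\langle y|\Pi|y\rangle$ is a positive constant on an affine subspace $V(\Pi)$, and vanishes elsewhere.*
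2. *If $\Pi'$ is a child of $\Pi$, then $V(\Pi')\subseteq V(\Pi)$, with codimension at most one.*
3. *If $\Pi=|\varphi\rangle\langle\varphi|$ and $V=V(\Pi)$, then up to a global phase $\varphi(y)=|V|^{-1/2}\,1_V(y)\,q(y)$ for a quadratic phase $q$.*

*Proof.* The projector is the average of its stabiliser group, and non-diagonal Pauli operators have zero diagonal. So its diagonal is proportional to the projector defined by the diagonal subgroup, which imposes affine equations on $y$. Passing to a child enlarges this subgroup by a factor of at most $p$. This proves (1) and (2). Statement (3) is the normal form of [16, 17]. ∎

## 3 A family of orthogonal stabiliser codes

We now construct the encoding, and prove the two estimates on which its analysis depends.

### 3.1 The encoder and its decoder

**Notation.** Fix $m\ge1$, and set

$$k=4m+3,\qquad n=64k+9,\qquad \gamma=3p^{1-k}\le p^{-4m}.$$

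Let $F$ be the field with $p^n$ elements, with trace $\operatorname{tr}:F\to\mathbb F_p$. Choose an $m$-dimensional subspace $S\subseteq\ker\operatorname{tr}$, and let $X=\{x\in F:\operatorname{tr}x=1\}$.

Put $g(x)=x^2$ if $p$ is odd, and $g(x)=x^3$ if $p=2$. In both cases $g$ has degree two in coordinates over $\mathbb F_p$. Its polarisation

$$\beta(u,x)=g(x+u)-g(x)-g(u)=\begin{cases}2ux&p\text{ odd},\\ ux^2+u^2x&p=2\end{cases}$$

is $\mathbb F_p$-bilinear. Finally, put

$$f_s(x)=g(x)+\beta(s,x),\qquad \kappa(x)=x^{1+p+p^2+p^3+p^4}.$$

**Definition 6.** For $x\in X$, let $W_x$ be the isometry from the register $S$ to the register $S\times F$ given by

$$W_x|s\rangle=\chi\big(\operatorname{tr}(s\,\kappa(x))\big)\,|s,f_s(x)\rangle .$$

The **encoder** is the channel $\mathrm{Enc}(\tau)=\mathbb E_{x\in X}\,W_x\tau W_x^\dagger$, from $m$ qupits to $m+n=257m+201$ qupits.

**Proposition 7.** *The encoder is a stabiliser program, and there is a CSP channel $\mathrm{Dec}$ with $\mathrm{Dec}\circ\mathrm{Enc}=\mathrm{id}$.*

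*Proof.* For fixed $x$, the map $s\mapsto f_s(x)$ is affine and the phase is a character of $s$. So $W_x$ is a circuit of Pauli and controlled-$X$ gates with ancillae. The encoder samples $x$ and runs this circuit.

Each $f_s$ is injective on $X$. For odd $p$, we have $f_s(x)-f_s(x')=(x-x')(x+x'+2s)$, and the second factor has trace $2\ne0$. For $p=2$, we have $f_s(x)=(x+s)^3-s^3$, and cubing permutes $F$ because $n$ is odd.

The ranges of the $W_x$ are therefore spanned by disjoint sets of computational basis vectors. Let the Kraus operators of $\mathrm{Dec}$ be the $W_x^\dagger$, together with $|0\rangle\langle y|$ for each remaining basis vector $y$. These are pure stabiliser maps, and their effects sum to the identity. Since $W_{x'}^\dagger W_x=\delta_{xx'}I$, the channel inverts the encoder. ∎

For odd $p$, the branches of $\mathrm{Dec}$ are affine Lagrangian relations in the sense of [2], and their domains partition phase space. The decoder thus satisfies the piecewise version of the totality criterion of [2].

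### 3.2 Two character sums

The first estimate says that, to linear tests, $f_s(x)$ and $f_{s'}(x)$ look almost independent.

**Lemma 8.** *For distinct $s,s'\in S$, there is a set $\Omega\subseteq F^2$ of size at most two such that, for all $(a,b)\notin\Omega$,*

$$\Big|\mathbb E_{x\in F}\,\chi\big(\operatorname{tr}(af_s(x)+bf_{s'}(x))\big)\Big|\le p^{(1-n)/2}.$$

*Proof.* For nonzero $c$ and $u$, the linear form $x\mapsto\operatorname{tr}(c\beta(u,x))$ vanishes identically only if $p=2$ and $cu^3=1$. This is clear for odd $p$. For $p=2$, the form equals $\operatorname{tr}((cu+c^2u^4)x^2)$.

Suppose that $c=a+b\neq0$. The exponent is $\operatorname{tr}(cg(x))$ plus a linear form. The squared modulus of the average is therefore at most

$$\mathbb E_{u\in F}\big|\mathbb E_{x\in F}\,\chi(\operatorname{tr}(c\beta(u,x)))\big|\le 2p^{-n}\le p^{1-n}.$$

Suppose instead that $a+b=0$. The exponent is the linear form $\operatorname{tr}(a\beta(s-s',x))$. The average is then zero unless $a=0$, or $p=2$ and $a=(s-s')^{-3}$. ∎

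The second estimate says that the phases of a stabiliser state cannot cancel those of the encoder.

**Lemma 9.** *Let $q$ be a quadratic phase on a space $Y$. Let $\Phi:F^t\to Y$ have coordinates of degree at most two over $\mathbb F_p$, and let $d_1,\dots,d_t\in F$ be nonzero. Then*

$$\Big|\mathbb E_{x\in X^t}\;q(\Phi(x))\prod_{j=1}^t\chi\big(\operatorname{tr}(d_j\kappa(x_j))\big)\Big|\le p^{(1-2k)t}.$$

*Proof.* Write $\partial_h\psi(x)=\psi(x+h)\overline{\psi(x)}$. We first check that every fifth derivative of $q\circ\Phi$ equals $1$. This holds for $\chi\circ\theta\circ\Phi$, since $\theta\circ\Phi$ has degree at most four. When $p=2$, a coordinate of $\Phi$ is a sum modulo two of monomials $\mu_a$ of degree at most two, and

$$i^{\,(\sum_a\mu_a)\bmod 2}=\prod_a i^{\mu_a}\prod_{a<b}(-1)^{\mu_a\mu_b}.$$

The signs have degree at most four. For bits $v,w$, each derivative of $i^{vw}$ is a constant times a product of factors $i^{\pm v}$, $i^{\pm w}$ and $(-1)^{vw}$, and these factors have trivial third derivatives. The claim follows.

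Since $p\,1_X(x)=\sum_{c\in\mathbb F_p}\chi(c(\operatorname{tr}x-1))$, the average over $X^t$ is a sum of $p^t$ averages over $F^t$, each with an extra affine phase. Let $\psi$ be one of the resulting integrands. Repeated use of Cauchy–Schwarz gives the Gowers norm inequality

$$|\mathbb E\,\psi|^{32}\le\mathbb E_{x,h_1,\dots,h_5\in F^t}\;\partial_{h_1}\cdots\partial_{h_5}\psi(x).$$

The derivatives remove $q\circ\Phi$ and the affine phase, so the right side factorises over the $t$ blocks. It suffices to bound each factor by $p^{-64k}$.

Consider one block, with coefficient $d\ne0$. The function $\kappa$ is a product of five additive maps. Its fifth additive difference is therefore

$$\sum_{\pi}\prod_{e=0}^4h_{\pi(e)}^{p^e}=\sum_{e=0}^4R_e(h_1,\dots,h_4)\,h_5^{p^e},$$

where $\pi$ ranges over bijections $\{0,\dots,4\}\to\{1,\dots,5\}$. Here $R_e$ is a sum of $24$ distinct monomials of degree $D-p^e$, with $D=1+p+\dots+p^4$.

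The trace is invariant under Frobenius, so

$$\operatorname{tr}\Big(d\sum_eR_eh_5^{p^e}\Big)=\operatorname{tr}\big(R\,h_5^{p^4}\big),\qquad\text{where } R=\sum_{e=0}^4(dR_e)^{p^{4-e}}.$$

Averaging over $h_5$ shows that the factor equals $\Pr[R(h_1,\dots,h_4)=0]$. The five summands of $R$ are nonzero and have distinct degrees $p^{4-e}D-p^4<p^9$. So $R$ is a nonzero polynomial, and the Schwartz–Zippel lemma bounds the probability by $p^{9-n}=p^{-64k}$. ∎

## 4 Adaptive measurements on many copies

In this section, we show that programs can barely detect the off-diagonal entries of an encoded state. Distillation allows the number of copies to grow while $m$ stays fixed, so we need a bound which decays exponentially in the number of copies.

### 4.1 An XOR lemma for Pauli trees

Let $Y=Y_0\times F^t$, where $Y_0$ is an arbitrary register. We call the $t$ copies of $F$ *blocks*. Fix $z,z'\in Y_0$, and fix $s_j\ne s'_j$ in $S$ for each $j\in[t]$. For $x\in X^t$, put

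$$y(x)=\big(z,f_{s_1}(x_1),\dots,f_{s_t}(x_t)\big),\qquad y'(x)=\big(z',f_{s'_1}(x_1),\dots,f_{s'_t}(x_t)\big),$$

and define

$$H=\mathbb E_{x\in X^t}\;\prod_{j=1}^t\chi\big(\operatorname{tr}((s_j-s_j')\kappa(x_j))\big)\;|y(x)\rangle\langle y'(x)|.\tag{1}$$

**Theorem 10.** *For every Pauli tree on $Y$,*

$$\sum_{\text{leaves }\Pi}|\operatorname{Tr}(\Pi H)|\le\gamma^t.$$

The proof follows a set $B$ of blocks down the tree. Roughly, blocks join $B$ once the tree has learnt $k$ linear equations per block about them. Each block contributes a factor $\gamma$, either by Lemma 8 when it joins, or by Lemma 9 at the leaf if it never joins.

For $B\subseteq[t]$, let $y_B$ be the projection of $y\in Y$ to $Y_0\times F^B$. Given a node $\Pi$, let $V_B$ be the projection of $V(\Pi)$, and let $u_\Pi(B)$ be its codimension in $Y_0\times F^B$. Define

$$A_B(\Pi)=\frac{\operatorname{Tr}\Pi}{|Y|}\;p^{u_\Pi(B)}\;\Pr_{x\in X^t}\big[\,y(x)_B\in V_B\text{ and }y'(x)_B\in V_B\,\big].\tag{2}$$

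Call $B$ **closed** for $\Pi$ if

$$u_\Pi(B\cup T)-u_\Pi(B)<k|T|\qquad\text{for every nonempty }T\subseteq[t]\setminus B.$$

**Lemma 11.** *For every internal node $\Pi$ and every $B$, we have $\sum_{\Pi'}A_B(\Pi')\le A_B(\Pi)$, where $\Pi'$ ranges over the children of $\Pi$.*

*Proof.* Let $w_\Pi(v)$ be the average of $\langle y|\Pi|y\rangle$ over all $y$ with $y_B=v$. By Lemma 5(1), it equals $p^{u_\Pi(B)}\operatorname{Tr}\Pi/|Y|$ on $V_B$ and vanishes elsewhere. Hence

$$A_B(\Pi)=\mathbb E_x\min\big\{w_\Pi(y(x)_B),\,w_\Pi(y'(x)_B)\big\}.$$

Now $w_\Pi=\sum_{\Pi'}w_{\Pi'}$, and a sum of minima is at most the minimum of the sums. ∎

The next lemma is the only place where we use that measurements are made one at a time.

**Lemma 12.** *Let $B$ be closed for $\Pi$, and let $\Pi'$ be a child of $\Pi$. There is a set $T\subseteq[t]\setminus B$ such that $B\cup T$ is closed for $\Pi'$ and*

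$$A_{B\cup T}(\Pi')\le\gamma^{|T|}A_B(\Pi').$$

*Proof.* In this proof, $u$ and $V$ refer to $\Pi'$. By Lemma 5(2), $u_\Pi\le u\le u_\Pi+1$ on every subset of $[t]$. Since $B$ is closed for $\Pi$,

$$u(B\cup T)-u(B)\le k|T|\qquad\text{for every }T\subseteq[t]\setminus B.\tag{3}$$

Choose $T$ maximal among the sets attaining equality. It may be empty. Inequality (3) is strict for every larger set, so $B\cup T$ is closed for $\Pi'$.

The fibres of $V_{B\cup T}\to V_B$ are cosets of one linear subspace $L\subseteq F^T$, of codimension $k|T|$. Let $K$ be the annihilator of $L$ under the trace pairing, so that $|K|=p^{k|T|}$. For $T'\subseteq T$, the projection of $L$ to $F^{T'}$ has codimension $u(B\cup T')-u(B)$. By (3), it follows that

$$\text{at most }p^{k|T'|}\text{ elements of }K\text{ are supported in }T'.\tag{4}$$

Fix $(x_j)_{j\in B}$ such that the event in (2) holds for $B$. The event for $B\cup T$ then requires $(f_{s_j}(x_j))_{j\in T}$ and $(f_{s'_j}(x_j))_{j\in T}$ to lie in two prescribed cosets of $L$. Its probability over $X^T$ is at most $p^{|T|}$ times its probability over $F^T$.

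Expand both coset indicators in characters. By Lemma 8, with $\lambda=p^{(1-n)/2}$ and exceptional sets $\Omega_j$, the probability over $X^T$ is at most

$$p^{|T|}\,p^{-2k|T|}\sum_{a,b\in K}\;\prod_{j\in T}\big(1_{\Omega_j}(a_j,b_j)+\lambda\big).$$

Expand the product, and consider the term which takes $\lambda$ exactly on $T'\subseteq T$. Outside $T'$, there are at most $2^{|T|-|T'|}$ choices for $(a,b)$. By (4), each has at most $p^{2k|T'|}$ extensions to $K^2$. The sum over $a,b$ is thus at most

$$\sum_{T'\subseteq T}2^{|T|-|T'|}(\lambda p^{2k})^{|T'|}=(2+\lambda p^{2k})^{|T|}\le3^{|T|}.$$

So in passing from $B$ to $B\cup T$, the probability in (2) is multiplied by at most $(3p^{1-2k})^{|T|}$. The prefactor is multiplied by $p^{k|T|}$. The product of these is $\gamma^{|T|}$. ∎

**Lemma 13.** *If $\Pi$ is a leaf and $B$ is closed for $\Pi$, then $|\operatorname{Tr}(\Pi H)|\le\gamma^{t-|B|}A_B(\Pi)$.*

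*Proof.* By Lemma 5(3),

$$\operatorname{Tr}(\Pi H)=\frac1{|V|}\,\mathbb E_x\;1_V(y(x))\,1_V(y'(x))\;\overline{q(y(x))}\,q(y'(x))\prod_j\chi\big(\operatorname{tr}((s_j-s_j')\kappa(x_j))\big).$$

Fix $(x_j)_{j\in B}$. The integrand vanishes unless the event in (2) holds.

The function $1_V$ is an average of functions $\chi\circ\alpha$ with $\alpha$ affine. Hence $1_V(y)1_V(y')\overline{q(y)}q(y')$ is an average of quadratic phases on $Y\times Y$. Applying Lemma 9 with $\Phi=(y,y')$ bounds the average over the remaining $x_j$ by $p^{(1-2k)(t-|B|)}$.

Since $B$ is closed,

$$\frac1{|V|}=\frac{p^{u_\Pi([t])}}{|Y|}\le\frac{p^{u_\Pi(B)}}{|Y|}\,p^{k(t-|B|)}.$$

As $\operatorname{Tr}\Pi=1$, these estimates give $|\operatorname{Tr}(\Pi H)|\le p^{(1-k)(t-|B|)}A_B(\Pi)$. ∎

*Proof of Theorem 10.* We show by induction from the leaves that, whenever $B$ is closed for $\Pi$, the leaves below $\Pi$ contribute at most $\gamma^{t-|B|}A_B(\Pi)$.

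Lemma 13 is the base case. At an internal node, apply Lemma 12 to each child $\Pi'$. By induction, the leaves below $\Pi'$ contribute at most

$$\gamma^{t-|B|-|T|}A_{B\cup T}(\Pi')\le\gamma^{t-|B|}A_B(\Pi').$$

Summing over the children with Lemma 11 completes the step.

At the root, $u_I$ is identically zero. So $\varnothing$ is closed and $A_\varnothing(I)=1$. ∎

### 4.2 The encoder hides coherence

**Theorem 14.** *Let $\tau$ be a state on $S$, with diagonal part $\tau^\circ$. Put $\rho=\mathrm{Enc}(\tau)$ and $\sigma=\mathrm{Enc}(\tau^\circ)$. Let $P$ and $Q$ be the distributions of the transcript of a program on inputs $\rho^{\otimes r}$ and $\sigma^{\otimes r}$, respectively. Then $P$ vanishes wherever $Q$ does, and*

$$\Big(\sum_{o:\,Q(o)>0}\frac{P(o)^2}{Q(o)}\Big)^{1/2}\le(1+p^{-m})^r.$$

*Proof.* Put

$$\Delta=\rho-\sigma=\sum_{s\ne s'}\tau_{ss'}\,\mathrm{Enc}(|s\rangle\langle s'|).$$

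For $T\subseteq[r]$, let $\Delta_T$ be the tensor product with $\Delta$ in the positions of $T$ and $\sigma$ elsewhere. Let $P_T(o)$ be the value on $\Delta_T$ of the effect of the transcript $o$. Then $P=\sum_TP_T$. We bound $P_T$ in two ways, writing $t=|T|$.

First, $\sigma$ is diagonal, and

$$\sum_{s,s'}|\tau_{ss'}|\le\Big(\sum_s\sqrt{\tau_{ss}}\Big)^2\le p^m.$$

Gather into $Y_0$ the ancillae of Lemma 4, the copies outside $T$, and the $S$-registers of the copies in $T$. With the ancillae appended, $\Delta_T$ is then a linear combination of operators of the form (1), whose coefficients have absolute sum at most $p^{mt}$. Lemma 4 and Theorem 10 give

$$\sum_o|P_T(o)|\le(p^m\gamma)^t.\tag{5}$$

Secondly, $\tau^\circ$ is the average of the $p^m$ conjugates of $\tau$ by products of $Z$ operators. So $\tau\le p^m\tau^\circ$, and hence $\pm\Delta\le p^m\sigma$. Two-sided inequalities of this form are preserved by tensor products, so $\pm\Delta_T\le p^{mt}\sigma^{\otimes r}$. Therefore

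$$|P_T(o)|\le p^{mt}Q(o).\tag{6}$$

This proves the claim about supports. Together, (5) and (6) give

$$\sum_o\frac{P_T(o)^2}{Q(o)}\le(p^{2m}\gamma)^t\le p^{-2mt}.$$

By the triangle inequality in $L^2(Q)$, the norm of $P/Q$ is at most $\sum_Tp^{-m|T|}=(1+p^{-m})^r$. ∎

For $v\in\mathbb F_p^m$, let $\rho_v$ be the encoding of the stabiliser state $Z^v|+\rangle^{\otimes m}$. Each $\rho_v$ is a mixture of stabiliser states, and $v$ can be read perfectly after applying $\mathrm{Dec}$.

**Corollary 15.** *Encode a secret $v$ as $\rho_{v_1}\otimes\dots\otimes\rho_{v_t}$, where the $v_j$ are uniform subject to $\sum_jv_j=v$. For any program, the transcript distributions of any two secrets are within total variation distance $p^{m-4mt}$.*

*Proof.* Identify $S$ with $\mathbb F_p^m$, and put $\Lambda_d=p^{-m}\sum_{s-s'=d}\mathrm{Enc}(|s\rangle\langle s'|)$. Then $\rho_v=\sum_d\chi(v\cdot d)\Lambda_d$, so the encoded secret is $\sum_d\chi(v\cdot d)\Lambda_d^{\otimes t}$. The term $d=0$ does not depend on $v$. By Theorem 10, each other term contributes at most $\gamma^t$ to the transcript distribution in $\ell_1$ norm. ∎

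## 5 Case study: magic state distillation

A program which distilled many magic states from $\rho$ would distinguish $\rho$ from the diagonal state $\sigma$. We now make this quantitative.

### 5.1 Testing for magic

Fix a pure non-stabiliser state $M=|M\rangle\langle M|$ of one qupit, such as the $T$ state. Put

$$\eta=1-\max_\varphi|\langle\varphi|M\rangle|^2>0,\qquad C=\frac{4p^2}{\eta^2},\qquad \delta=\frac{\eta}{p^2},\qquad G=(1-\delta)I+\delta M,$$

where $\varphi$ ranges over the stabiliser states of one qupit. From now on, $\rho=\mathrm{Enc}(M^{\otimes m})$.

**Lemma 16.** *Let $\omega$ be any state on $a$ qupits. If a program maps $\rho^{\otimes r}\otimes\omega$ to a state $\nu$ on $\ell$ qupits, then*

$$\operatorname{Tr}(G^{\otimes\ell}\nu)\le p^a\exp\big(rp^{-m}-2\ell/C\big).$$

*Proof.* Since $\omega\le I$, replacing $\omega$ by the maximally mixed state costs a factor of at most $p^a$. A program can prepare that state itself, so we may assume that $a=0$.

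Extend the program by measuring each output qupit in a uniformly random one of the $p+1$ Pauli eigenbases. Using the classical shadow estimator [18], assign to an outcome $\varphi$ the score

$$b(\varphi)=(p+1)|\langle\varphi|M\rangle|^2-2,\qquad\text{so that } |b(\varphi)|\le p.$$

These bases form a complete set of mutually unbiased bases, so

$$\sum_\varphi|\langle\varphi|M\rangle|^2\,|\varphi\rangle\langle\varphi|=M+I.$$

The expected score on a qupit in state $\xi$ is therefore $\operatorname{Tr}(M\xi)-1$.

Let $J=\prod_{j=1}^\ell(1+\delta b(\varphi_j))$, and let $P$ and $Q$ be as in Theorem 14 for the extended program. By multilinearity, $\mathbb E_PJ=\operatorname{Tr}(G^{\otimes\ell}\nu)$.

Under $Q$, the input is diagonal. Conditioned on all earlier outcomes, the next qupit to be measured is thus in a mixture of stabiliser states, and its expected score is at most $-\eta$. Hence

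$$\mathbb E_Q\big[(1+\delta b(\varphi_j))^2\mid\text{earlier outcomes}\big]\le1-2\delta\eta+\delta^2p^2=1-4/C,$$

and so $\mathbb E_QJ^2\le e^{-4\ell/C}$. By Cauchy–Schwarz and Theorem 14,

$$\mathbb E_PJ\le(1+p^{-m})^r\,e^{-2\ell/C}.\qquad∎$$

### 5.2 The gap in rates

The **distillation rate** of $\rho$ under a class of channels is the supremum of $\liminf_r\ell_r/r$, over sequences of channels in the class which map $\rho^{\otimes r}$ to states whose fidelity with $M^{\otimes\ell_r}$ tends to one. We write $R_{\mathrm{CSP}}$ and $R_{\mathrm{prog}}$ for the rates under CSP channels and under programs.

**Theorem 17.** *For every prime $p$, every pure non-stabiliser qupit state $M$ and every $m\ge1$, the state $\rho$ on $257m+201$ qupits has the following properties.*

1. *A CSP channel maps one copy of $\rho$ exactly to $M^{\otimes m}$.*
2. *Suppose that a program maps $\rho^{\otimes r}$, together with an arbitrary state on $a$ qupits, to $\ell$ qupits. The fidelity of the output with $M^{\otimes\ell}$ is at most $p^a\exp(rp^{-m}-2\ell/C)$.*
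3. *If the individual output qupits in (2) have average fidelity at least $1-\eta/8$ with $M$, then*
$$\ell\le C\,(rp^{-m}+a\ln p).$$

*Moreover,*

$$R_{\mathrm{CSP}}(\rho)\ge m\qquad\text{and}\qquad m\,p^{-256m-200}\le R_{\mathrm{prog}}(\rho)\le C\,p^{-m}.$$

*Proof.* Statement (1) is Proposition 7. Statement (2) follows from Lemma 16, because $M^{\otimes\ell}\le G^{\otimes\ell}$.

For (3), measure each output qupit with $\{M,I-M\}$, and let $N$ count the outcomes $I-M$. Then $\mathbb EN\le\eta\ell/8$. By convexity, and since $1-\delta\ge e^{-2\delta}$ for $\delta\le1/4$,

$$\operatorname{Tr}(G^{\otimes\ell}\nu)=\mathbb E(1-\delta)^N\ge(1-\delta)^{\eta\ell/8}\ge e^{-\ell/C}.$$

Comparing this with Lemma 16 proves (3).

The bound on $R_{\mathrm{CSP}}$ follows from (1), and the upper bound on $R_{\mathrm{prog}}$ follows from (3). For the lower bound, fix $x\in X$ and measure the stabiliser generators of the range of $W_x$. With probability $1/|X|=p^{-256m-200}$, the state is found in that code, and undoing $W_x$ yields $M^{\otimes m}$. Repeat this on every copy and apply the law of large numbers. ∎

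The states $\rho$ and $M^{\otimes m}$ are interconvertible by CSP channels. Every quantity which is monotone under CSP channels therefore takes the same value on both, although their rates under programs differ by an exponential factor.

### 5.3 Catalysts and the cost of decoding

A *catalyst* is an auxiliary system, of any size and in any state, whose reduced state is returned unchanged. It may become correlated with the output.

**Corollary 18.** *If a program uses a catalyst to map $\rho^{\otimes r}$ to $\ell$ qupits of average fidelity at least $1-\eta/8$ with $M$, then $\ell\le Crp^{-m}$.*

*Proof.* Let the catalyst have $a$ qupits. Run the program $L$ times on fresh copies of $\rho^{\otimes r}$, reusing the catalyst. Every run has the same reduced input, and hence the same reduced output. Theorem 17(3) gives $L\ell\le C(Lrp^{-m}+a\ln p)$. Divide by $L$ and let $L\to\infty$. ∎

**Corollary 19.** *Suppose that a program, given an arbitrary ancillary state on $a$ qupits, implements $\mathrm{Dec}^{\otimes r}$ to within trace distance $\eta/8$ on every input. Then*

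$$\frac ar\ge\frac{m/C-p^{-m}}{\ln p}.$$

*Proof.* Run it on $\rho^{\otimes r}$, and apply Theorem 17(3) with $\ell=mr$. ∎

Thus the decoder, which cannot create any magic, consumes a number of magic states at least linear in its input size, even when the cost is amortised over many uses.

## 6 Conclusion

With affine classical control, causality characterises stabiliser programs [2]. With arbitrary control, we have shown that causal sums of stabiliser maps can exceed the distillation rate of programs by an exponential factor. The gap survives approximation, joint processing of many copies, and catalysis. A semantics meant to predict the resources of adaptive programs must therefore record more than the facts that each branch is a stabiliser map and that the branches sum to a channel. The potential (2), together with the closure condition, is one way to use the missing information, which is the order of the measurements.

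We have not optimised the constants, and two questions remain open. The first is whether the two distillation rates can differ on a pure state. The second is whether the gap can be maximal: can CSP channels extract $(1-o(1))N$ magic states from a state on $N$ qupits, while programs extract $o(1)$ per copy?
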